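\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\DeclareMathOperator{\Lie}{Lie}\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\fa}{\mathfrak a}\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}\newcommand{\fe}{\mathfrak e}
\newcommand{\fg}{\mathfrak g}\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}\newcommand{\fs}{\mathfrak s}
\newcommand{\fu}{\mathfrak u}\newcommand{\fv}{\mathfrak v}
\newcommand{\fw}{\mathfrak w}\newcommand{\fz}{\mathfrak z}
\newcommand{\cA}{\mathcal A}\newcommand{\cC}{\mathcal C}
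\newcommand{\gl}{\mathfrak{gl}}\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\pgl}{\mathfrak{pgl}}\newcommand{\psl}{\mathfrak{psl}}
\newcommand{\dd}{\partial}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Morozov's Theorem at torsion primes:\\ the classification of radical subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be an almost simple group over an algebraically closed field of characteristic $p>0$. A subalgebra of $\Lie(G)$ is radical if it is the $p$-radical of its normaliser. The known analogues of Morozov's Theorem say that, for suitable $p$, the radical subalgebras are the nilradicals of parabolic subalgebras. This is false at every torsion prime. We classify the radical subalgebras and compute their normalisers for every $G$ when $p\geq5$, outside type $E$ when $p=3$, and in type $A$ when $p=2$. The exceptions to Morozov's Theorem are an explicit family of iterated wreath products for $\SL_n/\mu_d$ with $p\mid d$, seven classes for $E_8$ with $p=5$, and seven classes for $F_4$ with $p=3$. We deduce the classification of maximal $p$-nil subalgebras. For reductive groups that are not almost simple, radical subalgebras can vary in continuous families.
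\end{abstract}

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$ and let $G$ be a connected reductive $k$-group with Lie algebra $\fg$. We use the following terms:
\begin{itemize}
\item a subalgebra of a restricted Lie algebra is \emph{$p$-nil} if it is restricted and consists of $p$-nilpotent elements, and \emph{elementary} if it is commutative with zero $p$-map;
\item $\rad_p(\fh)$ is the largest $p$-nil ideal of $\fh$, and $\rad(\fh)$ is the largest solvable ideal;
\item a \emph{parabolic nilradical} is the Lie algebra $\fn_P$ of the unipotent radical of a parabolic subgroup $P\subseteq G$. We allow $P=G$.
\end{itemize}

\begin{defn}
A subalgebra $\fu$ of a finite-dimensional restricted Lie algebra $\fg$ is \emph{radical} if $\fu=\rad_p(N_\fg(\fu))$. A radical subalgebra of $\Lie(G)$ is \emph{exotic} if it is not a parabolic nilradical.
\end{defn}

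Starting from a $p$-nil subalgebra $\fu_0$, put $\fu_{i+1}=\rad_p(N_\fg(\fu_i))$. Both the $\fu_i$ and their normalisers increase, and the limit is radical. Thus every subalgebra $\fh$ normalises a radical subalgebra containing any given $p$-nil ideal of $\fh$. In characteristic $0$, Morozov's Theorem says that the limit of the corresponding tower is a parabolic nilradical. In characteristic $p$ the following is known.
\begin{itemize}
\item M.~Jeannin \cite{Je} proves that there is no exotic subalgebra when $p$ exceeds the Coxeter number. When $p$ is separably good, she proves that $\fu$ is not exotic provided $N_G(\fu)$ is $\phi$-infinitesimally saturated for a Springer isomorphism $\phi$.
\item A.~Premet and D.~I.~Stewart \cite[Corollary 1.4]{PS} prove that there is no exotic subalgebra under the standard hypotheses. Their results also remove the saturation assumption above, see Remark \ref{sepgood}.
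\item At each torsion prime, P.~Levy, G.~McNinch and D.~Testerman \cite{LMT} construct a $p$-nil subalgebra lying in no Borel subalgebra. The limit of its tower is exotic.
\item Some maximal subalgebras give further examples. Premet \cite{P} constructs one for $E_8$ with $p=5$, and T.~Purslow \cite{Pu} studies those of this kind for $p=2,3$. For classical Lie algebras see O.~K.~Ten \cite{T}.
\end{itemize}
At a torsion prime, an analogue of Morozov's Theorem must therefore be a list of the exotic subalgebras. We give this list, with no assumption on the isogeny type or on normalisers. Let $v_p$ denote the $p$-adic valuation.

\begin{theorem}\label{main}
Let $G$ be almost simple. Assume that $p\geq5$, or that $p=3$ and $G$ is not of type $E$, or that $p=2$ and $G$ is of type $A$. Then $\fg$ has finitely many conjugacy classes of radical subalgebras. Exotic ones exist in exactly the following cases.
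\begin{enumerate}
\item $G=\SL_n/\mu_d$ with $p\mid d$. They are described in Section \ref{typeA}. For odd $p$ the number of their conjugacy classes is
\[\sum_{\ell=1}^{v_p(n)}(2^{\ell+1}-1)\,2^{\,n/p^\ell-1}.\]
\item $(G,p)=(E_8,5)$ or $(F_4,3)$. There are exactly seven classes, described in Theorem \ref{thmE}, of dimensions
\[3,\quad 2p,\quad 2p+1,\quad p^2-1,\quad p^2+1,\quad p^2+p-1,\quad p^2+p.\]
\end{enumerate}
\end{theorem}

In particular the theorem covers every good characteristic. It also measures the failure of embeddability found in \cite{LMT}.

\begin{corollary}\label{sylow}
Let $G$ be as in Theorem \ref{main}. The maximal $p$-nil subalgebras of $\fg$ form $v_p(n)+1$ conjugacy classes in case 1 if $n\geq3$, two classes in case 2, and one class otherwise.
\end{corollary}

Theorem \ref{main} extends to direct products, hence to adjoint and to simply connected semisimple groups. There is no finite list for general reductive groups.

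\begin{proposition}\label{wild}
For every odd $p$ there is a reductive group with root system $7A_{p-1}$ whose Lie algebra has infinitely many conjugacy classes of radical subalgebras.
\end{proposition}

We do not treat $E_6$, $E_7$, $E_8$ for $p=3$, nor the types other than $A$ for $p=2$.

Section \ref{prereq} collects prerequisites. In Section \ref{kempf} we apply the theory of optimal cocharacters at the generic point of an orbit, which gives control of non-smooth normalisers. Section \ref{typeA} treats type $A$; the answer there is an infinitesimal counterpart of the radical subgroups of Alperin and Fong \cite{AF}. Section \ref{exc} treats $E_8$ and $F_4$. It relies on published tables of nilpotent orbits and on Premet's subalgebra, both obtained with computer assistance; we use no other machine computation. Section \ref{final} proves the three statements above.

\section{Prerequisites}\label{prereq}

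\subsection{Context}

The group $G$ satisfies the \emph{standard hypotheses} if its derived group is simply connected, $p$ is good, and $\fg$ has a non-degenerate invariant symmetric bilinear form. Scheme-theoretic centralisers of elements of $\fg$ are then smooth \cite{He}.

\begin{theorem}[{\cite[Corollaries 1.3 and 1.4]{PS}}]\label{PS}
Assume the standard hypotheses. If $\fu$ is a $p$-nil ideal of a subalgebra $\fh\subseteq\fg$, then $\fh\subseteq\Lie(P)$ and $\fu\subseteq\fn_P$ for some parabolic subgroup $P$. There is no exotic subalgebra.
\end{theorem}

\subsection{Radical subalgebras}

\begin{lemma}\label{basic}
Let $\fu$ be a $p$-nil ideal of a restricted subalgebra $\fh$ of a restricted Lie algebra $\fg$.
\begin{enumerate}
\item If $\fu\neq0$, the centre of $\fu$ contains a non-zero elementary ideal of $\fh$.
\item If $\fu$ is radical and $\fh=N_\fg(\fu)$, then $\fu$ contains every $p$-nil subalgebra $\fv$ normalised by $\fh$. If moreover $\fv$ is an ideal of a restricted subalgebra $\fq\supseteq\fh$, then $\fu/\fv$ is radical in $\fq/\fv$.
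\end{enumerate}
\end{lemma}

\begin{proof}
If the centre of $\fu$ is not elementary, it contains $z$ with $z^{[p]}\neq0=z^{[p]^2}$. Since $(\ad z)^2\fh=0$, the line $kz^{[p]}$ is central in $\fh$. This proves 1.

In 2, the algebra $\fu+\fv$ is $p$-nil. So $(\fu+\fv)\cap\fh$ is a $p$-nil ideal of $\fh$, and equals $\fu$. A proper subalgebra of a nilpotent Lie algebra is not self-normalising, so $\fu+\fv=\fu$. The normaliser of $\fu/\fv$ in $\fq/\fv$ is $\fh/\fv$, which gives the last claim.
\end{proof}

\begin{lemma}\label{roots}
Suppose that $[e_\alpha,e_{-\alpha}]\neq0$ for all roots $\alpha$ of $G$, as is the case for odd $p$. Then every $\fn_P$ is radical, with normaliser $\Lie(P)$. In particular $\rad_p(\fg)=0$.
\end{lemma}

\begin{proof}
Both $N_\fg(\fn_P)$ and $\rad_p(\Lie(P))$ are stable under a maximal torus of $P$. If either were too large, a $p$-nil subalgebra would contain a non-zero element of the Lie algebra of this torus, such as $[e_\alpha,e_{-\alpha}]$.
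\end{proof}

\begin{remark}\label{sepgood}
Let $p$ be separably good and let $\fu$ be radical. Then $\fu$ lies in the sum of the Lie algebras of the simply connected simple factors of $G$. Apply Theorem \ref{PS} to each projection of $\fu$, using $\GL_n$ for a factor $\SL_n$. This gives $P$ with $N_\fg(\fu)\subseteq\Lie(P)$ and $\fu\subseteq\fn_P$, so $\fu=\fn_P$ by Lemma \ref{basic}.
\end{remark}

\subsection{Truncated polynomial algebras}

Put $O_m=k[x_1,\dots,x_m]/(x_1^p,\dots,x_m^p)$, with maximal ideal $\fm$, and $W_m=\Der O_m=\bigoplus O_m\dd_i$. Let a Lie algebra $\fh$ act by derivations on a finite-dimensional commutative local $k$-algebra $\cA$. We call $\cA$ \emph{$\fh$-simple} if its only $\fh$-stable ideals are $0$ and $\cA$. In that case $\cA\cong O_m$ for some $m\geq0$ by \cite[Theorem 4.1]{Bl}. Moreover $\cA^\fh=k$ and every $\fh$-stable subalgebra is $\fh$-simple, because nilpotent elements generate a proper ideal.

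\begin{lemma}\label{trunc}
\begin{enumerate}
\item Let $\cA$ be $\fh$-simple. A finitely generated $\cA$-module with an action of $\fh$ satisfying the Leibniz rule is free.
\item Let $D_1,\dots,D_s\in W_m$ commute, satisfy $D_i^p=0$ and be linearly independent modulo $\fm W_m$. Then an automorphism of $O_m$ carries each $D_i$ to $\dd_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both facts are classical. For 1, write the module as $\cA^r/X$ with $r$ minimal. Each element of $\fh$ lifts to an operator on $\cA^r$ which preserves $X$ and differs from the coordinatewise action by a matrix. So the coordinates of the elements of $X$ generate a proper $\fh$-stable ideal, and $X=0$.

For 2, choose $z_j\in\fm$ with $D_iz_j\equiv\delta_{ij}$ modulo $\fm$, and put $\cA'=O_m/(z_1,\dots,z_s)\cong O_{m-s}$. The map $f\mapsto\sum_{\alpha}x^\alpha/\alpha!\otimes\overline{D^\alpha f}$, with $0\leq\alpha_i<p$, is an algebra homomorphism $O_m\to O_s\otimes\cA'$ intertwining $D_i$ and $\dd_i$. It is onto on cotangent spaces, hence bijective.
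\end{proof}

\section{The optimal parabolic subgroup at the generic point}\label{kempf}

\subsection{Construction}

Fix an invariant norm on the cocharacters of $G$. Let $F\supseteq k$ be a separably closed field and let $0\neq\fb\subseteq\fg_F$ be a subspace. For an $F$-cocharacter $\lambda$, let $m(\fb,\lambda)$ be the least weight of $\lambda$ occurring in an element of $\fb$. We call $\fb$ \emph{$F$-unstable} if $m(\fb,\lambda)>0$ for some $\lambda$. In that case $m(\fb,\lambda)/\|\lambda\|$ attains a maximum on the non-trivial $F$-cocharacters, and all maximisers define the same proper parabolic $F$-subgroup $P_F(\fb)$. This is Hesselink's rational form of Kempf's theorem \cite{K}; see \cite[Theorem 4.5]{BMRT}.

Let $0\neq\fa\subseteq\fg$ be a subspace. Its orbit in the Grassmannian is $X=G/N_G(\fa)$, where the normaliser is scheme-theoretic. Let $K$ be a separable closure of $k(X)$. The generic point of $X$ is a subspace $\fa'\subseteq\fg_K$, the \emph{generic form} of $\fa$. It is conjugate to $\fa$ over $\bar K$, but perhaps not over $K$. The use of instability over a function field in the next proof is modelled on \cite{RR}.

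\begin{proposition}\label{descent}
If $\fa'$ is $K$-unstable, then $N_\fg(\fa)$ lies in a proper parabolic subalgebra.
\end{proposition}

\begin{proof}
We first check that $P_F(\fb)$ commutes with a separable extension $F'/F$ of separably closed fields. An $F'$-cocharacter has the form $g\mu g^{-1}$, with $g\in G(F')$ and $\mu$ defined over $k$. The element $g$ is defined over a finitely generated $F$-subalgebra of $F'$. This algebra is geometrically reduced, so it has an $F$-point. Specialising $g$ preserves the norm and does not decrease $m(\fb,\cdot)$. Hence the maxima over $F$ and $F'$ agree, as required.

The subgroup $P_K(\fa')$ is Galois invariant, so it defines a rational map $f:X\dashrightarrow G/Q$ for a proper parabolic subgroup $Q$. The projection and the action $G\times X\to X$ are smooth, so they induce separable extensions of function fields. By the first paragraph, $f(gx)=gf(x)$ as rational maps on $G\times X$. Since $X$ is homogeneous, $f$ is an equivariant morphism. Thus the group scheme $N_G(\fa)$ lies in a conjugate of $Q$. Its Lie algebra is $N_\fg(\fa)$.
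\end{proof}

\subsection{Groups with standard Levi subgroups}

In this subsection $(G,p)$ is $(E_8,5)$, $(F_4,3)$ or $(G_2,3)$. All proper Levi subgroups of $G$ then satisfy the standard hypotheses. By Lemma \ref{basic} and Theorem \ref{PS}:
\begin{equation}\label{irr}
\text{the normaliser of an exotic subalgebra lies in no proper parabolic subalgebra.}
\end{equation}
Inductions like the following one appear in \cite[\S2.3]{P} and \cite[\S2.3]{BBMRV}.

\begin{lemma}\label{unstable}
Let $F\supseteq k$ be separably closed and let $0\neq\fb\subseteq\fg_F$ be elementary. Then $\fb$ is $F$-unstable in each of the following cases:
\begin{enumerate}
\item $\fb$ commutes with a nilpotent $0\neq z\in\fg_F$ whose centraliser is smooth;
\item $\fb$ lies in the Lie algebra of a proper parabolic $F$-subgroup.
\end{enumerate}
\end{lemma}

\begin{proof}
There are finitely many nilpotent orbits \cite{LS}, so $z$ is conjugate over $\bar F$ to some $z_0\in\fg$. The transporter is smooth, so it has an $F$-point and we may take $z=z_0$. The $k$-points of the centraliser of $z_0$ lie in $P_k(kz_0)$, and by smoothness so does the whole centraliser. Thus 1 implies 2, in any reductive group.

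In case 2, take a minimal such parabolic subgroup $P$. If the image of $\fb$ in the Levi quotient were non-zero, it would contain an element $z$ as in 1 for the Levi subgroup, and $P$ would not be minimal. So $\fb\subseteq\fn_P$.
\end{proof}

\begin{corollary}\label{G2}
There is no exotic subalgebra for $G_2$ when $p=3$.
\end{corollary}

\begin{proof}
Let $V$ be the $7$-dimensional orthogonal module over $F$. Its highest weight pairs with the coroots in $\{0,\pm1,\pm2\}$. So the scheme-theoretic stabiliser of the highest weight line is a parabolic subgroup $P$, and $G/P$ is the quadric. A non-zero elementary $\fb\subseteq\fg_F$ kills $V^\fb\cap\fb V$, which is non-zero and totally isotropic. Hence $\fb$ is $F$-unstable. Now combine Lemma \ref{basic}.1, Proposition \ref{descent} and \eqref{irr}.
\end{proof}

\section{Analogue of Morozov's Theorem in type $A$}\label{typeA}

Let $G=\SL_n/\mu_d$ with $p\mid d$. If $p\nmid n/d$, then $\fg=\pgl_n$. Otherwise $p^2\mid n$ and $\fg$ is the direct sum of $\psl_n$ and a central toral line. All $p$-nilpotent elements lie in $\psl_n$. So it is enough to treat $\pgl_n$, and $\psl_n$ when $p^2\mid n$.

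If $n=2$, the root vectors span $\rad_p(\pgl_2)$ and the quotient is toral. This ideal is then the only radical subalgebra, and it is exotic. From now on $n\geq3$.

A \emph{datum} is a tuple of integers $\sigma=(a;m_1,\dots,m_t;c;r_1,\dots,r_s)$ with $a,t,c\geq0$ and $s,m_i,r_j\geq1$, such that
\[n=p^\ell r,\qquad\text{where } \ell=a+m_1+\dots+m_t+c\text{ and } r=r_1+\dots+r_s.\]
It is \emph{admissible} unless $p=2$ and one of the following holds:
\begin{center}
(i) $t\geq1$, $m_t=1$ and $c=0$;\qquad (ii) $s=1$ and $r=2$.
\end{center}
Split $\{1,\dots,\ell\}$ into consecutive intervals $I_0,I_1,\dots,I_t,J$ of lengths $a,m_1,\dots,m_t,c$. Let $\cA_i\subseteq O_\ell$ be generated by the $x_j$ with $j\in I_0\cup\dots\cup I_i$. Define
\[\fv=\cA_t\ \oplus\ \bigoplus_{j\in J}(\cA_tx_j\oplus\cA_t\dd_j)\ \oplus\ \bigoplus_{i=1}^t\bigoplus_{j\in I_i}\cA_{i-1}\dd_j\ \subseteq\ \End(O_\ell).\]
Let $\fv_i$ be the centraliser of $\cA_i$ in $\fv$. The chain of ideals $k\subseteq\cA_t\subseteq\fv_t\subseteq\dots\subseteq\fv_0=\fv$ has elementary quotients, so $\fv/k$ is $p$-nil.

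Write $k^n=\bigoplus_j O_\ell\otimes k^{r_j}$ and $\fl=\prod_j\gl_{r_j}$. The block upper triangular matrices form $\fp=R\oplus\fn$, where $R=\End(O_\ell)\otimes\fl$ is the block diagonal part. Set
\[\fu_\sigma=(\fv\otimes1\oplus\fn)/k\subseteq\psl_n,\qquad
\fs=\gl_{m_1}\oplus\dots\oplus\gl_{m_t}\oplus\mathfrak{sp}_{2c}\oplus\fl/k.\]
When $p=2$, replace $\mathfrak{sp}_{2c}$ by $\Lie(\mathrm{SO}_{2c})$.

\begin{theorem}\label{thmA}
The map $\sigma\mapsto\fu_\sigma$ is a bijection from admissible data to conjugacy classes of radical subalgebras of $\fg$. The subalgebra $\fu_\sigma$ is exotic if and only if $\ell\geq1$, and
\[N_{\pgl_n}(\fu_\sigma)/\fu_\sigma\cong W_a\ltimes(O_a\otimes\fs).\]
\end{theorem}

\subsection{A normal form}

A \emph{Weyl pair} in an associative algebra is a pair $(y,\nabla)$ with $[\nabla,y]=1$ and $y^p=\nabla^p=0$. It generates a copy of the matrix algebra $\End(O_1)$.

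\begin{lemma}\label{tower}
Let $R$ be a finite-dimensional associative algebra, $\cA$ a commutative local subalgebra, and $\cA\subseteq\fu\subseteq\fh$ restricted Lie subalgebras of $R$, with $\cA$ and $\fu$ ideals of $\fh$. Assume:
\begin{itemize}
\item[(a)] $\cA$ is $\fh$-simple, and $\fu$ acts on it by nilpotent derivations;
\item[(b)] for each $\fh$-stable subalgebra $\cA'\subseteq\cA$, the centraliser $C_\fu(\cA')$ is stable under multiplication by $\cA'$.
\end{itemize}
Then there are $\fh$-stable subalgebras $\cA_0\subsetneq\dots\subsetneq\cA_t=\cA$, with $\cA_0$ central in $\fu$, and mutually commuting Weyl pairs $(y_j,\nabla_j)$, $j\in I_1\sqcup\dots\sqcup I_t$, such that
\begin{equation}\label{eqtower}
\cA_i=\cA_{i-1}\otimes k[y_j:j\in I_i],\qquad C_\fu(\cA_{i-1})=C_\fu(\cA_i)\oplus\bigoplus_{j\in I_i}\cA_{i-1}\nabla_j.
\end{equation}
Moreover the algebra $C_R(\cA)$ has a unital endomorphism $\pi$ which preserves $C_\fu(\cA)$ and whose image commutes with all these pairs.
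\end{lemma}

\begin{proof}
Suppose that the image of $\fu$ in $\Der\cA$ is non-zero. By Lemma \ref{basic}.1 its centre contains an $\fh$-stable elementary subalgebra $\fz\neq0$. The module $\Der\cA/\cA\fz$ is free by Lemma \ref{trunc}.1. So $\cA\fz$ has an $\cA$-basis $(D_j)$ in $\fz$ which is independent modulo $\fm\Der\cA$. The subalgebra $\cA'=\cA^\fz$ is $\fh$-stable. By Lemma \ref{trunc}.2 we have $\cA=\cA'\otimes k[y_j]_j$ with $y_j^p=0$ and $D_j=\dd/\dd y_j$. An element of $C_\fu(\cA')$ acts by an $\cA'$-linear derivation commuting with the $D_j$. By (b), the image of $C_\fu(\cA')$ in $\Der\cA$ is therefore exactly $\bigoplus\cA'D_j$.

Repeat this with $\cA'$ in place of $\cA$ until $\fu$ acts trivially. We obtain the chain $(\cA_i)$. Put $\fu_i=C_\fu(\cA_i)$; each $\fu_{i-1}/\fu_i$ is elementary. We also obtain elements such that, for $j,l\in I_i$,
\begin{equation}\label{weak}
y_j\in\cA_i,\qquad y_j^p=0,\qquad\nabla_j\in\fu_{i-1},\qquad[\nabla_j,y_l]=\delta_{jl}.
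\end{equation}
Any family satisfying \eqref{weak} satisfies \eqref{eqtower}. Indeed the relations give linear independence over $\cA_{i-1}$, and the dimensions agree.

Order the indices so that $I_1<\dots<I_t$. We correct the pairs in this order. Suppose that each pair before $j\in I_i$ is a Weyl pair commuting with all the other pairs. The element $\psi=\nabla_j^p\in\fu_i$ commutes with $y_j$ and $\nabla_j$. Jacobson's formula gives
\[(\nabla_j+y_j^{p-1}\psi)^p=\psi+(p-1)!\,\psi=0.\]
Since $y_j^{p-1}\psi\in\fu_i$, we may thus assume that $(y_j,\nabla_j)$ is a Weyl pair. Then $R=\End(O_1)\otimes R'$ and $C_R(y_j)=k[y_j]\otimes R'$. Evaluation at $y_j=0$ is an algebra homomorphism $\pi_j:C_R(y_j)\to R'$, given by Taylor's formula
\[\pi_j(z)=\sum_{q<p}\frac{(-y_j)^q}{q!}(\ad\nabla_j)^q(z).\]
This formula shows that $\pi_j$ preserves $\cA_{i'}$ and $\fu_{i'}$ for $i'\geq i$, and that $\pi_j(\nabla_l)\in\nabla_l+\fu_i$ for $l\in I_i$ with $l>j$. All later pairs commute with $y_j$. Replace them by their images under $\pi_j$. This preserves \eqref{weak} and commutation with the earlier pairs, so the induction continues. Finally let $\pi$ be the composite of the $\pi_j$.
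\end{proof}

\subsection{Proof of Theorem \ref{thmA}: the list is complete}

Let $\fu\subseteq\fh\subseteq\gl_n$ be the inverse images of a radical subalgebra and of its normaliser. Choose a composition series of the $\fh$-module $k^n$, with factors $V_j$. Its stabiliser is $R\oplus\fn$ with $R=\prod\End(V_j)$. By Lemma \ref{basic} we have $\fn\subseteq\fu$. We replace $\fu$ and $\fh$ by their intersections with $R$. The same lemma gives:
\begin{quote}
$(*)$ if $k\subseteq\fb\subseteq R$ is a Lie subalgebra normalised by $\fh$ and $\fb/k$ is $p$-nil, then $\fb\subseteq\fu$.
\end{quote}

Let $\cA$ be maximal among the commutative local associative subalgebras of $R$ normalised by $\fh$. By $(*)$ it lies in $\fu$. A proper $\fh$-stable ideal of $\cA$ is nilpotent, so it kills each simple module $V_j$ and is zero. Thus condition (a) of Lemma \ref{tower} holds.

For (b), consider the products $fz$ with $f\in\cA'$ and $z\in C_\fu(\cA')$. They form a set closed under brackets and $p$-th powers, and each is $\ad$-nilpotent on $\gl_n$. By Jacobson's theorem on weakly closed sets \cite[II, \S2]{Ja}, their span is $p$-nil modulo $k$. It is normalised by $\fh$, so $(*)$ gives (b).

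We describe $\fc=C_\fu(\cA)$, following P.~Hall's argument for groups of symplectic type. A commutative ideal of $\fh$ contained in $\fc$ generates with $\cA$ a commutative algebra. This algebra is local, since each generator has a single eigenvalue. By maximality the ideal lies in $\cA$. In particular $\cA$ is the centre of $\fc$. If $\fc$ had nilpotency class $q\geq3$, the $(q-1)$-th term of its lower central series would be commutative and not central. Hence $[\fc,\fc]\subseteq\cA$.

The $\cA$-module $\fc/\cA$ is free by Lemma \ref{trunc}. The bracket embeds it in its dual, so is a perfect alternating form. We claim that $\fc/\cA$ has a basis consisting of $c$ mutually commuting Weyl pairs $(\xi_j,\eta_j)$, for some $c\geq0$. For $\xi\in\fc$, the element $\xi^p$ is central in $\fc$, so it lies in $\cA$.
\begin{itemize}
\item If $p$ is odd, then $(\ad\xi)^3\fh=0$ gives $\xi^p\in\cA^\fh=k$. Lift a symplectic basis and subtract scalars.
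\item If $p=2$, then $\xi\mapsto\xi^2$ is a quadratic form with perfect polar form on an $\cA$-complement of $\cA$ in $\fc$. It is hyperbolic modulo $\fm$, hence hyperbolic by Hensel's lemma.
\end{itemize}

Apply Lemma \ref{tower}, and replace the $\xi_j,\eta_j$ by their images under $\pi$. They satisfy the same relations, so they still give a basis of $\fc/\cA$. Together with the $(y_j,\nabla_j)$ they generate a matrix algebra $\End(O_{\ell-a})$ commuting with $\cA_0\cong O_a$; this defines $a$ and $\ell$. Thus $V_j=O_{\ell-a}\otimes V_j'$ for an $\cA_0$-module $V_j'$. By Lemma \ref{trunc}, $V_j$ is free over $\cA_0$, and so is its direct summand $V_j'$. Therefore $V_j\cong O_\ell\otimes k^{r_j}$, and \eqref{eqtower} identifies $\fu$ with $\fv\otimes1$.

Our radical subalgebra is thus conjugate to some $\fu_\sigma$. If $p=2$ and (i) holds, we delete $m_t$ and put $c=1$, which does not change $\fv$. Case (ii) is excluded below.

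\subsection{Proof of Theorem \ref{thmA}: normalisers}\label{normA}

Let $\sigma$ be a datum, not of the form (i) if $p=2$.

\emph{Step 1: the algebra $\fv$ determines the chain $(\cA_i)$.} The centre of $\fv$ is $\cA_0$. Put $Z=\{z\in\fv:[z,\fv]\subseteq\cA_0\}$. If $t=0$, then $Z=\fv$, which is either $\cA_0$ or non-commutative. If $t\geq1$, we claim that
\begin{equation}\label{Z2}
Z=\cA_0\oplus\bigoplus_{l\in I_1}\cA_0x_l.
\end{equation}
Bracketing with the $x_j,\dd_j$ for $j\notin I_0$ shows that $z\in Z$ is an $\cA_0$-combination of $1$ and these elements. For $j\in I_1\cup\dots\cup I_t$, the coefficient of $\dd_j$ vanishes. To see this, bracket with $x_j^2$ if $p$ is odd. If $p=2$, bracket with $x_jx_{j'}$ for some $j'\notin I_0\cup\{j\}$, which exists as (i) is excluded. Next fix $l\in I_1$. Bracketing with $x_lx_j$ and $x_l\dd_j$ for $j\notin I_0\cup I_1$ removes the other unwanted terms. This proves \eqref{Z2}.

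So $Z$ generates $\cA_1$. The algebra $\fv_1$ is the algebra $\fv$ of $(a+m_1;m_2,\dots,m_t;c)$, and we conclude by induction.

\emph{Step 2: $N_R(\fv)/\fv=W_a\ltimes(\cA_0\otimes\fs)$.} Here $W_a$ acts on the variables of $I_0$. The factor $\gl_{m_i}$ is spanned by the $x_j\dd_l$ with $j,l\in I_i$. The symplectic or orthogonal factor is spanned by the products of two of the $x_j,\dd_j$ with $j\in J$. The inclusion $\supseteq$ is clear.

Conversely, let $z$ normalise $\fv$. It induces a derivation of $\cA_0$, so after subtracting an element of $W_a$ it commutes with $\cA_0$. We show by induction on $t$ that its class then lies in $\cA_0\otimes\fs$.

Let $t=0$. The $\cA_0$-bilinear form $[[z,\xi],\eta]$ on $\fv/\cA_0$ is symmetric. For $p=2$ it is alternating, since $[[z,\xi],\xi]=[z,\xi^2]=0$. The quadratic elements realise exactly these forms, so we may assume $[z,\fv]\subseteq\cA_0$. After subtracting an element of $\fv$, the element $z$ centralises $\fv$, and so lies in $\cA_0\otimes\fl$.

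Let $t\geq1$. Then $z$ preserves \eqref{Z2}. After subtracting elements of $\fv$ and $\cA_0\otimes\gl_{m_1}$, it commutes with $\cA_1$ and so normalises $\fv_1$. By induction its class modulo $\fv_1$ lies in $\cA_1\otimes\fs'$, where $\fs=\gl_{m_1}\oplus\fs'$. For $l\in I_1$ we have $[\dd_l,z]\in\fv_1$. So this class lies in $\cA_0\otimes\fs'$.

\emph{Step 3: the normaliser of $\fv\oplus\fn$ in $\gl_n$ is $N_R(\fv)\oplus\fn$.} The normaliser is stable under the torus of block scalars. If it were not in $\fp$, it would contain some $z\neq0$ in a single block below the diagonal. Choose $w\in\fn$ of rank one in the opposite block with $\operatorname{tr}(zw)=1$. Then $[z,w]$ has the eigenvalues $1$ and $0$, since $n\geq3$. But each element of $\fv\oplus\fn$ has a single eigenvalue.

This proves the formula in the theorem. The normaliser contains $\fn$, $\fl$ and all $x_j,\dd_j$, so it generates $\fp$ as an associative algebra. With Step 1, this shows that the conjugacy class of $\fu_\sigma$ determines $\sigma$. The data with $\ell=0$ give the parabolic nilradicals.

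\emph{Step 4: radicality.} For $\ell=0$ use Lemma \ref{roots}. Let $\ell\geq1$. If $p^2\mid n$, all the elements listed in Step 2 have trace zero, so the normalisers in $\psl_n$ and $\pgl_n$ agree. If $p=2$ and (ii) holds, then $O_a\otimes\rad_p(\pgl_2)$ is a non-zero $p$-nil ideal of $W_a\ltimes(O_a\otimes\fs)$, and $\fu_\sigma$ is not radical.

Otherwise $\rad_p(\fs)=0$ by Lemma \ref{roots}. Let $\fb$ be a $p$-nil ideal of $W_a\ltimes(O_a\otimes\fs)$. If $\fb$ met $O_a\otimes\fs$ non-trivially, applying the $\dd_j$ would show that it meets $1\otimes\fs$ non-trivially. So $\fb$ centralises $O_a\otimes\fs$ and embeds in $W_a$. Unless $(p,a)=(2,1)$, the algebra $W_a$ is zero or simple, and $\fb=0$. If $(p,a)=(2,1)$ and $\fb\neq0$, then $\fb$ contains an element $\dd_1+w$ with $w\in O_1\otimes\fs$. This element does not centralise $x_1\otimes\fs$, because $\fs\neq0$ for $n\geq3$. Hence $\fb=0$ in all cases, and $\fu_\sigma$ is radical. \qed

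\section{Analogue of Morozov's Theorem for $(E_8,5)$ and $(F_4,3)$}\label{exc}

Let $(G,p)$ be one of these two pairs. Then $\dim\fg=2(p^3-1)$, and $\fg$ has a non-degenerate invariant form $\kappa$. For $x\in\fg$, write $\fg_x$ for its centraliser in $\fg$ and $G_x$ for its \emph{reduced} centraliser in $G$. Let $\cC$ be the nilpotent orbit $A_4+A_3$, respectively $\tilde A_2+A_1$, and let $e\in\cC$.

The algebra $W=W_2$ acts on $\Omega=O_2\,\omega$, where $\omega=dx_1\wedge dx_2$, by $D(f\omega)=\operatorname{div}(fD)\,\omega$. The monomials other than $x_1^{p-1}x_2^{p-1}\omega$ span a simple submodule $\Omega'=W\omega\cong(O_2/k)^*$. We use two facts.
\begin{itemize}
\item[(F1)] In the variety $\{x\in\fg:x^{[p]}=0\}$, the elements with non-smooth centraliser are exactly those of $\cC$. We have $\dim\fg_e=2p^2$ and $\dim G_e=2p^2-2$.
\item[(F2)] The ideal $A=\rad(\fg_e)$ is commutative. Its normaliser $\fw$ satisfies $\fw/A\cong W$, and $A\cong\Omega'$ as a $W$-module.
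\end{itemize}
Fact (F1) is read off by comparing the adjoint Jordan blocks in \cite{V,St} with the centraliser dimensions in \cite{LS}. For $E_8$, fact (F2) is \cite[Theorem 4.2]{P}. For $F_4$ we prove it in Section \ref{F4}; compare the computations in \cite{Pu}.

We identify $A$ with $\Omega'$ and write $O_1=k[x_1]\subseteq O_2$. Lemma \ref{lift} below lifts $O_1\dd_1\oplus O_1\dd_2\oplus O_1x_2\dd_2$ to a restricted subalgebra of $\fw$, and we keep the same symbols for the lifts. Put
\[B=O_1\dd_2\oplus O_1\omega,\qquad\fe=k\dd_1\oplus k\dd_2\oplus k\omega.\]

\begin{theorem}\label{thmE}
The following are representatives of the conjugacy classes of exotic subalgebras of $\fg$.
\[\begin{array}{l|c|l}
\fu&\dim\fu&N_\fg(\fu)/\fu\\\hline
A&p^2-1&W_2\\
A\oplus O_1\dd_2&p^2+p-1&W_1\ltimes(O_1\otimes\gl_1)\\
A\oplus k\dd_1\oplus k\dd_2&p^2+1&\gl_2\\
A\oplus k\dd_1\oplus O_1\dd_2&p^2+p&\gl_1\oplus\gl_1\\
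B&2p&W_1\ltimes(O_1\otimes\fsl_2)\\
B\oplus k\dd_1&2p+1&\gl_2\\
\fe&3&\fsl_3
\end{array}\]
\end{theorem}

It helps to think of $\omega$ as $\dd_3$ in the special Lie algebra $S(3;\underline1)^{(1)}$, whose relation with $\fg$ appears in \cite{Pu}. The proof does not use this.

\subsection{The normaliser of $A$ in $G$}

For $x\in A$, the element $x^{[p]}$ lies in the centre of $\fw$, which is zero. So $A$ is elementary. If $x^{[p]}=0$, then $\dim\fg_x\geq\lceil\dim\fg/p\rceil=2p^2$. By (F1), the orbit of such an $x\notin\cC$ has smaller dimension than $\cC$. Hence $\cC$ meets every elementary subalgebra in an open subset.

Let $H=N_G(A)_{\mathrm{red}}$, and let $\fw_0$ be the inverse image of $\fm W$ in $\fw$. For $x\in\cC$ put $A_x=\rad(\fg_x)$.

\begin{lemma}\label{H}
\begin{enumerate}
\item The set $A\cap\cC$ is the $H$-orbit of $\omega$, and it does not meet $\fm\omega$. For $x\in A\cap\cC$ we have $\fg_x\subseteq\fw$ and $\Lie(G_x)=\fg_x\cap\fw_0$.
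\item The automorphisms of $W$ induced by $H$ are exactly those induced by $\Aut(O_2)$. The reduced identity component $U$ of the kernel of this action is unipotent of dimension $p^2-1$, and acts trivially on $A$.
\item If $z\in\fg$ and $[z,\omega]\in A$, then $z\in\fw$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x\in A\cap\cC$. Its centraliser in $\fw$ has dimension at least $\dim\fw-\dim A=2p^2$, so it is $\fg_x$. Thus $A$ is a commutative ideal of $\fg_x$, and $A=A_x$ by dimension. It follows that $H$ contains $G_x$ and is transitive on the open set $A\cap\cC\ni e$. Hence $\dim H=\dim\fw-2$.

Every automorphism of $W$ comes from the connected group $\Aut(O_2)$, of dimension $2p^2-2$ \cite[Theorem 7.3.2]{Str}. So $H$ preserves $\fw_0$, which is self-normalising in $\fw$. By dimension $\Lie(H)=\fw_0$. The differential of $H\to\GL(W)$ has rank $2p^2-2$ and kernel $A$. This gives the image of $H$, and $\Lie(U)=A$. So $U$ is unipotent. By Schur's lemma, an element of $H$ acts on $A$ as a scalar multiple of the corresponding automorphism of $O_2$. This proves 2, and shows that $A\cap\fm\omega$ is $H$-stable.

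Since $[\fw_0,\omega]=A$, the $H$-orbit of $\omega$ is the open one. The inclusion $\Lie(G_\omega)\subseteq\fg_\omega\cap\fw_0$ is an equality, as both sides have codimension $2$ in $\fg_\omega$. This proves 1. Point 3 follows from $[\fw,\omega]=A$ and $\fg_\omega\subseteq\fw$.
\end{proof}

Let $T\subseteq H$ be a two-dimensional torus inducing the diagonal automorphisms of $O_2$. Let $-\epsilon_i$ be its weight on $\dd_i\in W$.

\begin{lemma}\label{lift}
The weight of $\omega$ is $\epsilon_1+\epsilon_2$. The weight spaces of $\fw$ with $\epsilon_2$-coordinate at most $0$ span a restricted subalgebra, which maps isomorphically onto $O_1\dd_1\oplus O_1\dd_2\oplus O_1x_2\dd_2$.
\end{lemma}

\begin{proof}
Let $\chi$ be the weight of $\omega$, and let $\delta$ be the sum of the weights of $\fg_\omega$. The weights of $\fg$ sum to zero. The map $\ad\omega$ identifies $\fg/\fg_\omega$ with $\fg_\omega^\perp\cong(\fg/\fg_\omega)^*$ and shifts weights by $\chi$. So $\delta=(p^3-p^2-1)\chi$. It also maps $\fw$ onto $A$ with kernel $\fg_\omega$. As the weights of $W$ sum to $p^2(p-2)(\epsilon_1+\epsilon_2)$, we get
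\[\delta=p^2(p-2)(\epsilon_1+\epsilon_2)+(p^2-1)\chi.\]
Hence $\chi=\epsilon_1+\epsilon_2$. All weights of $A$ thus have positive coordinates, and the second claim follows.
\end{proof}

In particular $B$ and $\fe$ are elementary. Let $f\in O_1$ with $f\omega\in\cC$; then $f$ is a unit. An element of $W$ commuting with $\dd_2$ is $g\dd_1+h\dd_2$ with $g,h\in O_1$, and it kills $f\omega$ exactly when $gf\in k$. Since $\fg_{f\omega}\subseteq\fw$, we obtain
\begin{equation}\label{cent}
C_\fg(\dd_2,f\omega)=B\oplus kf^{-1}\dd_1,\qquad C_\fg(B)=B,\qquad C_\fg(\fe)=\fe.
\end{equation}

\subsection{Elementary subalgebras}

Let $\fe^\circ$ be the set of $x\in\fe\cap\cC$ with $\fe\cap\Lie(G_x)=kx$. For every $x\in\fe\cap\cC$ this intersection contains $x$, and its dimension is upper semicontinuous. So $\fe^\circ$ is open in $\fe$, and it contains $\omega$. The Lie algebra of $C_G(\fe)_{\mathrm{red}}$ lies in $kx$ for every $x\in\fe^\circ$. Hence \emph{$C_G(\fe)$ is finite}.

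\begin{lemma}\label{conj}
Let $x\in\cC$.
\begin{enumerate}
\item Let $y_1,y_2\in\fg_x$ span an elementary subalgebra and be independent modulo $\Lie(G_x)$. Then $(y_1,y_2,kx)$ is conjugate to $(\dd_1,\dd_2,k\omega)$.
\item Let $y\in\fg_x\setminus\Lie(G_x)$ satisfy $y^{[p]}=0$. Then $(y,x)$ is conjugate to $(\dd_2,f\omega)$ for some $f\in O_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Sigma$ be the variety of pairs $(\dd_1+b_1,\dd_2+b_2)$, with $b_i\in A$, which span an elementary subalgebra. The conditions are $\dd_1b_2=\dd_2b_1$ and $\dd_i^{p-1}b_i=0$. They say that $b_i=\dd_i\eta$ for some $\eta\in\Omega$. So $\Sigma\cong\Omega/k\omega$ is an affine space of dimension $p^2-1$. The group $U$ acts on $\Sigma$, and the stabiliser of $(\dd_1,\dd_2)$ lies in the finite group $C_G(\fe)$. Orbits of unipotent groups on affine varieties are closed, so $U$ is transitive on $\Sigma$.

We may take $x=\omega$. In 1, Lemmas \ref{trunc}.2 and \ref{H} give an element of $H$ moving $(y_1,y_2)$ into $\Sigma$. It moves $x$ to an element of $A$ killed by $\dd_1$ and $\dd_2$, that is, into $k\omega$. We conclude with $U$.

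In 2, we arrange in the same way that $y=\dd_2+b$ with $b\in A$, and $x\in O_1\omega$. Then $\dd_2^{p-1}b=0$, so $b=\dd_2\eta$. Thus $y$ is the second member of a pair in $\Sigma$, and we conclude with $U$ again.
\end{proof}

\begin{proposition}\label{elem}
Let $\fa\neq0$ be elementary, and assume that $N_\fg(\fa)$ lies in no proper parabolic subalgebra.
\begin{enumerate}
\item The subalgebra $\fa$ meets $\cC$.
\item If $\fa\subseteq\Lie(G_x)$ for all $x\in\fa\cap\cC$, then $\fa\subseteq A_x$ for some $x\in\fa\cap\cC$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\fa'\subseteq\fg_K$ be the generic form. Proposition \ref{descent}, Lemma \ref{unstable} and (F1) give:
\begin{quote}
$(**)$ every $0\neq z\in\fg_K$ with $z^{[p]}=0$ and $[z,\fa']=0$ lies in $\cC$.
\end{quote}
Choose $0\neq x\in\fa'$. Then $x\in\cC$. So $\fa\cap\cC$ has a $\bar K$-point, and hence a $k$-point. This proves 1.

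We next show that $A_x\subseteq\fg_{\bar K}$ is defined over $K$. The algebra $\fg_\omega/A$ consists of the vector fields of divergence zero, which act on $A$ by $D(f\omega)=D(f)\omega$. The Hamiltonian fields among them act on $A/k\omega$ through the Poisson bracket. So $A/k\omega$ is a simple $\fg_\omega$-module of dimension $p^2-2$, by simplicity of $H(2;\underline1)^{(2)}$ \cite[Chapter 4, Theorem 4.5]{SF}. No non-zero $D\in\fg_\omega/A$ maps $A$ into $k\omega$, as one sees on $x_i\omega$ and $x_i^2\omega$. Hence every non-zero submodule of $\fg_\omega/k\omega$ contains $A/k\omega$.

Let $S$ be a simple $(\fg_K)_x$-submodule of $(\fg_K)_x/Kx$. Then $S_{\bar K}$ contains $A_x/\bar Kx$. Since $K$ is separably closed, the endomorphism ring of $S$ is a purely inseparable field extension $K'$ of $K$. The module $S_{\bar K}$ has a filtration with $[K':K]$ quotients isomorphic to $S\otimes_{K'}\bar K$. Therefore $[K':K](p^2-2)\leq2p^2-1$, which forces $K'=K$. So $S$ is absolutely simple and $S_{\bar K}=A_x/\bar Kx$, as required.

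Suppose that 2 fails. The conditions involved are constructible, so over $\bar K$ we have $\fa'\subseteq\Lie(G_x)$ and $\fa'\not\subseteq A_x$. Then $[\fa',A_x]$ is non-zero, stable under $\fa'$ and defined over $K$. By Engel's theorem it contains a $K$-rational $z\neq0$ commuting with $\fa'$. Conjugate $x$ to $\omega$ over $\bar K$. Then $\fa'$ acts on $A$ through fields in $\fm W$ of divergence zero, so $z$ becomes an element of $A\cap\fm\omega$. By Lemma \ref{H} we get $z\notin\cC$, contradicting $(**)$.
\end{proof}

\subsection{Proof of Theorem \ref{thmE}}

\emph{The list is complete.} Let $\fu$ be exotic and $\fh=N_\fg(\fu)$. Choose a non-zero elementary ideal $\fa$ of $\fh$ in the centre of $\fu$. By \eqref{irr}, Proposition \ref{elem} applies to every non-zero elementary ideal of $\fh$. Let $\rho\in\{0,1,2\}$ be the maximum, over $x\in\fa\cap\cC$, of the codimension of $\fa\cap\Lie(G_x)$ in $\fa$.

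If $\rho=2$, we may assume $\fe\subseteq\fa$ by Lemma \ref{conj}. Then $\fu\subseteq C_\fg(\fe)=\fe$, so $\fu=\fe$.

If $\rho=1$, we may assume that $\fa$ contains $\dd_2$ and $x=f\omega\in\cC$ with $f\in O_1$. Put $D=f^{-1}\dd_1$. By \eqref{cent} we have $\fu\subseteq C_\fg(\fa)\subseteq B\oplus kD$, and $\rho=1$ forces $\fa\subseteq B$. So $C_\fg(\fa)$ is $B$ or $B\oplus kD$. In both cases $B$ is the centraliser in $C_\fg(\fa)$ of its derived algebra, because $(\ad D)^2B\neq0$. Hence $\fh$ normalises $B$, and $B\subseteq\fu$ by Lemma \ref{basic}. Suppose that $\fu\neq B$. Then $\fu=C_\fg(\dd_2,x)$ contains $D$. The element $D^{[p]}$ lies in $\fu\cap O_1\dd_1=kD$, so it is zero. Lemma \ref{conj}.1, applied to $(D,\dd_2,x)$, conjugates $\fu$ to $C_\fg(\dd_2,\omega)=B\oplus k\dd_1$.

If $\rho=0$, we may assume $\omega\in\fa\subseteq A$ by Proposition \ref{elem}. Then $\fh\subseteq\fw$ by Lemma \ref{H}. So $A\subseteq\fu$, and $\bar\fu=\fu/A$ is radical in $W$, with normaliser $\bar\fh=\fh/A$. We claim that $O_2$ is $\bar\fh$-simple. Otherwise there is a stable ideal $0\neq I\subseteq\fm$. We may assume $\dim I\geq2$, since an ideal of dimension $1$ can be replaced by its annihilator $\fm$. Then $A\cap I\omega$ is a non-zero elementary ideal of $\fh$ which misses $\cC$, contradicting Proposition \ref{elem}.

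Now apply Lemma \ref{tower} to $O_2\subseteq O_2\oplus\bar\fu\subseteq O_2\oplus\bar\fh\subseteq\End(O_2)$. Condition (b) holds as in Section \ref{typeA}, since $\cA'C_{\bar\fu}(\cA')$ is a $p$-nil subalgebra of $W$ normalised by $\bar\fh$. Up to $\Aut(O_2)$, hence up to $H$, the algebra $\bar\fu$ is therefore one of
\[0,\qquad O_1\dd_2,\qquad k\dd_1\oplus k\dd_2,\qquad k\dd_1\oplus O_1\dd_2.\]

\emph{The normalisers.} In the first four rows, the centre of $\fu$ lies in $A$ and contains $\omega$. So $N_\fg(\fu)\subseteq\fw$ by Lemma \ref{H}. The quotient $N_W(\bar\fu)/\bar\fu$ is given by Step 2 of Section \ref{normA}, applied to $\fv=O_2\oplus\bar\fu$ with $r=1$.

Let $L$ be the reduced identity component of $N_G(\fe)$. By Lemma \ref{conj}.1, the triples $(y_1,y_2,kx)$ for which $(y_1,y_2,x)$ is a basis of $\fe$ and $x\in\fe^\circ$ are all conjugate under $N_G(\fe)$. So the image of $L$ in $\GL(\fe)$ has dimension at least $8$, and contains $\SL(\fe)$. The kernel is finite, so $L$ is reductive. By Lemma \ref{roots} we have $\Lie(L)\cap\fe=0$. Thus $N_\fg(\fe)/\fe\subseteq\gl(\fe)$ contains $\fsl(\fe)$. An element of $N_\fg(\fe)$ which kills $\dd_1,\dd_2$ and preserves $k\omega$ lies in $\fw$ and maps to a constant vector field, so it kills $\omega$. Hence $N_\fg(\fe)/\fe=\fsl(\fe)$.

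Put $\fz=k\dd_2\oplus k\omega$. The algebra $B\oplus k\dd_1$ is the centraliser of $\fz$ and has centre $\fz$. So its normaliser is $N_\fg(\fz)$. The quotient embeds in $\gl(\fz)$, and equals it by the last paragraph.

As in the case $\rho=1$, the algebra $N_\fg(\fz)$ normalises $B=O_1\otimes\fz$. Choose $T$-weight vectors in $N_\fg(\fe)$ which kill $\dd_1$ and induce the two root vectors of $\fsl(\fz)$. By their weights, and since they commute with $\dd_1$, they act on $B$ through $1\otimes\fsl(\fz)$. For $g\in O_1$, the element $gx_2\dd_2$ acts as $g\otimes\operatorname{diag}(-1,1)$, and $g\dd_1-\frac12g'x_2\dd_2$ acts as $(g\dd_1+\frac12g')\otimes1$. So $N_\fg(B)/B\subseteq\gl(B)$ contains $W_1\ltimes(O_1\otimes\fsl_2)$, and $\dim N_\fg(B)\geq6p$.

On the other hand, $N_\fg(B)\cap\fg_\omega$ has codimension at most $2p$ in $N_\fg(B)$. It meets $A$ inside $O_1\omega\oplus O_1x_2\omega$. Its image in $W$ lies in the part of divergence zero of $N_W(O_1\dd_2)=O_1\dd_1\oplus O_1\dd_2\oplus O_1x_2\dd_2$, which has dimension $2p$. So $\dim N_\fg(B)=6p$.

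Each quotient in the table has trivial $p$-radical, as in Step 4 of Section \ref{normA}. So the seven subalgebras are radical. Their dimensions are distinct. They are exotic, since a non-zero parabolic nilradical has dimension at least $57$ in $E_8$ and at least $15$ in $F_4$. \qed

\subsection{Proof of (F2) for $F_4$}\label{F4}

Here $p=3$. We use Bourbaki's numbering and a Chevalley basis. Let $\tau$ be the cocharacter with weights $0,1,0,1$ on the simple roots. Its weight spaces $\fg(\pm i)$ have dimensions $8,8,5,4,3,2$ for $i=0,\dots,5$. Take
\[e=e'+e''\in\fg(2),\qquad e'=e_{1220},\qquad e''=e_{0121}+e_{1111},\]
and put $\nu=\ad e$. By (F1), $\nu^3=0$ and $\nu$ has $18$ Jordan blocks, which we take to be graded.

The even part of $\fg$ has dimension $24$ and the odd part has dimension $28$. So there are $8$ even blocks, all of size $3$, and $10$ odd blocks. The degrees congruent to $1,3,5$ modulo $6$ have total dimensions $10,8,10$. Hence eight odd blocks have size $3$, and two have size $2$ and lie in degrees $-1,1$. It follows that $\fg_e$ lies in degrees $-1,\dots,5$, with dimensions $2,3,4,2,2,3,2$. Moreover $Y=\fg_e(-1)$ equals $\nu^2\fg(-5)$, and $\fg_e(i)\subseteq\nu^2\fg$ for $i\geq2$.

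Define $A=ke\oplus\fg_e(3)\oplus\fg(4)\oplus\fg(5)$ and $\fw=\nu^{-1}(A)$. They have dimensions $8$ and $26$, and $A$ is commutative. We have $\fw(-1)=Y$ and $\fw(0)=\fg_e(0)\oplus kh$ with $h=d\tau(1)$. To see that $\fw=N_\fg(A)$, the only inclusion to check is $[Y,\fg_e(3)]\subseteq ke$.

Put $f=e_{-1220}+2e_{-0121}+2e_{-1111}$, so that $\nu^2f=-2e$. Normalise $\kappa$ by $\kappa(f,e')=1$; then $\kappa(f,e'')=8=-1$. So $ke$ is the kernel of $\kappa(f,\cdot)$ on $\fg_e(2)=ke'\oplus ke''$. For $y\in Y$ and $w\in\fg$,
\[\kappa(f,[y,\nu^2w])=\kappa(\nu^2f,[y,w])=-2\kappa([e,y],w)=0,\]
which gives the inclusion.

The derived group $\SL_2\times\SL_2$ of $C_G(\tau)$ fixes $e'$, and $e''$ is a tensor of rank two in its module $k^2\otimes k^2$. So a diagonal subgroup $S\cong\SL_2$ fixes $e$. It acts naturally on $Y\cong\fg(-5)$, and $\fw(0)\cong\gl(Y)$.

We claim that $A^Y=ke$. Otherwise the elementary algebra $Y\oplus ke$ commutes with some $z\neq0$ of degree at least $3$. The orbit of $z$ has dimension at most $22+9<36=\dim\cC$. By (F1) and Lemma \ref{unstable}, $Y\oplus ke$ is unstable. Its optimal parabolic subgroup contains $S$ and the image of $\tau$, so some optimal cocharacter $\lambda$ lies in $C_G(\tau)$. Since $S$ lies in no proper parabolic subgroup of $C_G(\tau)$, the cocharacter $\lambda$ is central there. It is positive on $e'$, hence on $\alpha_2$. It is also positive on $Y$, so $Y$ is spanned by $e_{-0001}$ and $e_{-0011}$. But $[e_{-0001},e]\neq0$. This proves the claim.

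Let $\fw_+=\bigoplus_{i\geq0}\fw(i)$. Restricted coinduction from $\fw_+$ to $\fw$ takes the trivial module to $O_2$. This gives a graded homomorphism $\theta:\fw\to W$, bijective in degrees $-1$ and $0$. The $\fw$-module $\Omega$ is coinduced from the character of $\fw_+$ with $h\mapsto2$ which vanishes on $\fg_e(0)$ and in positive degrees. This is also the character of $A/A(\geq3)$. We thus get a $\fw$-map $A\to\Omega$, non-zero on $e$. It is injective by the claim, and its image is the unique $Y$-stable hyperplane $\Omega'$.

Since $[\fw(3),e]=\fg(5)$ has dimension $2$, the image of $\theta$ contains the top component of $W$, spanned by the $x_1^2x_2^2\dd_i$. This component generates $W$ under $\ad\dd_1$ and $\ad\dd_2$, so $\theta$ is onto. Its kernel contains $A$, because $W$ acts faithfully on $\Omega'$, and equals $A$ by dimension. Finally $\fg_e/A$ is the algebra of fields of divergence zero. Each non-zero ideal of it contains a non-zero constant field, and hence the simple ideal $H(2;\underline1)^{(2)}$. So $A=\rad(\fg_e)$. \qed

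\section{Proof of the main statements}\label{final}

\subsection{Proof of Theorem \ref{main}}

Let $G=\SL_n/\mu_d$ with $p\nmid d$, so that $\fg=\fsl_n$. A radical subalgebra $\fu$ kills the composition factors of $k^n$ under $N_\fg(\fu)$. So it lies in a parabolic nilradical normalised by $N_\fg(\fu)$, and equals it by Lemma \ref{basic}.

The case $p\mid d$ is Section \ref{typeA}. For given $\ell$ and $c$ there are $2^{\ell-c}$ choices of $(a;m_1,\dots,m_t)$, and $r$ has $2^{r-1}$ compositions. This gives the count.

If $G$ is not of type $A$ and $p$ is good, its simply connected cover is separable and satisfies the standard hypotheses, so Theorem \ref{PS} applies. The remaining pairs are $(G_2,3)$, $(F_4,3)$ and $(E_8,5)$. They are covered by Corollary \ref{G2} and Theorem \ref{thmE}. \qed

\begin{remark}
By Lemma \ref{basic}, a radical subalgebra of a direct sum contains its projections to the summands. So the radical subalgebras of a direct sum are the sums of radical subalgebras.
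\end{remark}

\subsection{Proof of Corollary \ref{sylow}}

A $p$-nil subalgebra $\fu$ is maximal exactly when $N_\fg(\fu)/\fu$ has no non-zero $p$-nilpotent element, and it is then radical. In Theorem \ref{thmA} this means that $a=0$, that all $m_i$ and $r_j$ equal $1$, and that $c=0$ for odd $p$ or $c\leq1$ for $p=2$. There is one such admissible datum for each $0\leq\ell\leq v_p(n)$. In Theorem \ref{thmE} only the fourth row qualifies, and the nilradical of a Borel subalgebra gives the second class. The other cases are immediate. \qed

\subsection{Proof of Proposition \ref{wild}}

Let $G$ be the image of $\GL(O_1)^7$ in $\GL(O_7)$. Its Lie algebra is the sum of the seven algebras $\End(k[x_i])$, which share the scalars. For a symmetric $7\times7$ matrix $S$ with no zero entry, let $\fu_S$ be the span of the elements $\dd_i+\sum_jS_{ij}x_j$. It is elementary, and it projects onto each plane $kx_i\oplus k\dd_i$.

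An element $z$ normalising $\fu_S$ therefore normalises each $k\oplus kx_i\oplus k\dd_i$. So it has degree at most $2$ in the $x_i,\dd_i$. Write its quadratic part as $\sum_i(\alpha_ix_i\dd_i+\frac12\beta_i\dd_i^2+\frac12\gamma_ix_i^2)$, and view $\alpha,\beta,\gamma$ as diagonal matrices. The condition $[z,\fu_S]\subseteq\fu_S$ gives
\[\gamma=\alpha S+S\alpha-S\beta S.\]
For the adjacency matrix of a $7$-cycle, this linear system has only the zero solution. Indeed the entry $(i-1,i+1)$ gives $\beta_i=0$, and then the entry $(i,i+1)$ gives $\alpha_i+\alpha_{i+1}=0$. So the same holds for all $S$ in a dense open set. For these $S$, the linear part of $z$ commutes with the Lagrangian subspace $\fu_S$. Hence $N_\fg(\fu_S)=k\oplus\fu_S$, and $\fu_S$ is radical.

An element of $G$ conjugating $\fu_S$ to $\fu_{S'}$ preserves each $k\oplus kx_i\oplus k\dd_i$, and acts on it modulo $k$ through $\SL_2$. So each conjugacy class meets our $28$-dimensional family in a set of dimension at most $21$. \qed

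\end{document}
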